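\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\vt}{\vartheta}
\newcommand{\Col}{\mathcal C}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\inj}{inj}

\title{A short proof of convergence to geodesic bubble trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Rupflin's theorem that the necks of almost harmonic maps from degenerating surfaces subconverge to geodesics whenever the tension decays faster than the critical rate.
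\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a closed Riemannian manifold, isometrically embedded in $\R^n$ with second fundamental form $A$. Harmonic maps from a surface $(M,g)$ to $N$ are the critical points of the energy $E(u)=\frac12\int_M\abs{du}_g^2\,dv_g$. The failure of a map to be harmonic is measured by its tension
$$\tau_g(u)=\Delta_gu+A_g(u)(du,du),$$
the part of $\Delta_gu$ that is tangent to $N$.

On a fixed closed surface, maps of bounded energy whose tension tends to zero in $L^2$ subconverge to a tree of harmonic maps, and the necks joining these carry neither energy nor length \cite{DT,QT,LW}. Both properties can fail if the domain degenerates \cite{Parker,Zhu}. For harmonic maps the necks then approach geodesics, by work of Chen--Tian \cite{CT} and Chen--Li--Wang \cite{CLW}. Rupflin \cite{R} found the exact decay rate of the tension under which this persists. The aim of this note is to give a simpler proof of her theorem.

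The degenerating parts of hyperbolic surfaces lie in the collars $\Col(\ell)=[-X(\ell),X(\ell)]\times S^1$ around closed geodesics of small length $\ell$. These carry the metric $g_\ell=\rho_\ell^2(s)(ds^2+d\theta^2)$, where $S^1=\R/2\pi\mathbb Z$,
\begin{equation}\label{def:collar}
X(\ell)=\tfrac{2\pi}{\ell}\big(\tfrac\pi2-\arctan\sinh\tfrac\ell2\big)
\quad\text{and}\quad
\rho_\ell(s)^{-1}=\tfrac{2\pi}{\ell}\cos\big(\tfrac{\ell s}{2\pi}\big).
\end{equation}
We write $x_i\ll y_i$ if $y_i-x_i\to\infty$, and call a quantity $Q_i(\La)\geq0$ \emph{negligible} if
$$\lim_{\La\to\infty}\limsup_{i\to\infty}Q_i(\La)=0.$$
The setting for Rupflin's theorem is the following decomposition of Huxol, Rupflin and Topping.

\begin{thm}[{\cite[Theorem 1.9]{HRT}}]\label{thm:HRT}
Let $\ell_i\to0$ and let $u_i:\Col(\ell_i)\to N$ be smooth maps of bounded energy with $\norm{\tau_{g_{\ell_i}}(u_i)}_{L^2(\Col(\ell_i),g_{\ell_i})}\to0$. Along a subsequence there are points
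$$-X(\ell_i)=s_i^0\ll s_i^1\ll\dots\ll s_i^{\bar m}=X(\ell_i)$$
such that $u_i(s_i^m+\cdot,\cdot)$ converges to a non-trivial bubble branch for $0<m<\bar m$, and such that for $1\leq m\leq\bar m$
\begin{equation}\label{ass:circles}
\sup_{s\in[s_i^{m-1}+\La,\,s_i^m-\La]}\ \osc_{\{s\}\times S^1}u_i\quad\text{is negligible.}
\end{equation}
\end{thm}

A bubble branch consists of a harmonic map from $\R\times S^1$ and finitely many harmonic spheres. We will not need the precise notion of convergence, since \eqref{ass:circles} is the only property of the points $s_i^m$ that we use. It implies that between these points $u_i$ is uniformly close to the curve
$$\hat u_i(s)=\pi_N\Big(\fint_{S^1}u_i(s,\theta)\,d\theta\Big),$$
where $\pi_N$ is the nearest point projection. In the limit this curve has to join the points
\begin{equation}\label{def:p}
p^{m-1,+}=\lim_{\La\to\infty}\lim_{i\to\infty}u_i(s_i^{m-1}+\La,\cdot),\qquad
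p^{m,-}=\lim_{\La\to\infty}\lim_{i\to\infty}u_i(s_i^{m}-\La,\cdot).
\end{equation}

\begin{thm}[{Rupflin \cite[Theorem 1.3]{R}}]\label{thm:main}
Let $u_i$ and $s_i^m$ be as in Theorem \ref{thm:HRT}, and suppose that
\begin{equation}\label{ass:tension}
\ell_i^{-1/2}\norm{\tau_{g_{\ell_i}}(u_i)}_{L^2(\Col(\ell_i),g_{\ell_i})}\to0.
\end{equation}
Then for each $1\leq m\leq\bar m$ there are $s_i^{m-1}\ll b_i^{m-1}\leq a_i^m\ll s_i^m$ with the following properties.
\begin{itemize}
\item[(a)] The energy and the oscillation of $u_i$ are negligible on each of the cylinders $[s_i^{m-1}+\La,b_i^{m-1}]\times S^1$ and $[a_i^m,s_i^m-\La]\times S^1$.
\item[(b)] The arclength parametrisation $v_i:[-c_i,c_i]\to N$ of $\hat u_i|_{[b_i^{m-1},a_i^m]}$ satisfies $\norm{\tau(v_i)}_{L^p([-c_i,c_i])}\to0$ for all $p\in[1,2]$.
\item[(c)] Along a subsequence $c_i\to c\in[0,\infty]$, and one of the following holds.
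\begin{enumerate}
\item $c=0$. The curves shrink to a point and $p^{m-1,+}=p^{m,-}$, so there is no neck.
\item $0<c<\infty$. The curves $v_i(\frac{c_i}{c}\,\cdot)$ converge strongly in $W^{2,2}([-c,c])$ to a geodesic from $p^{m-1,+}$ to $p^{m,-}$.
\item $c=\infty$. The curves $v_i(\cdot-c_i)$ and $v_i(c_i-\cdot)$ converge strongly in $W^{2,2}_{loc}([0,\infty))$ to unit speed geodesics starting at $p^{m-1,+}$ and $p^{m,-}$ respectively.
\end{enumerate}
\end{itemize}
\end{thm}

The rate \eqref{ass:tension} is sharp by \cite[Proposition 1.14]{HRT}. Our argument also yields the corresponding result for tori.

\begin{thm}[{Rupflin \cite[Theorem 1.4]{R}}]\label{thm:torus}
Let $g_i$ be flat metrics of unit area on $T^2$ with $\inj(T^2,g_i)\to0$. If $u_i:T^2\to N$ are smooth maps of bounded energy with $\norm{\tau_{g_i}(u_i)}_{L^2(T^2,g_i)}=o(\inj(T^2,g_i)^2)$, then along a subsequence the conclusions of Theorem \ref{thm:main} hold on the cylinders between the bubble branches.
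\end{thm}

Passing to arclength divides the tension of a curve by the square of its speed, so (b) requires a lower bound on $\abs{\hat u_i'}$. In \cite{R} this bound comes first. It is obtained by comparing $\abs{\hat u_i'}$ with $\fint\abs{\partial_su_i}\,d\theta$, using exponential decay of the angular energy and refined $H^2$ estimates. Zones of length $O(\abs{\log\ell_i})$ next to the bubbles are treated separately.

We reverse the order. A crude bound on $\tau(\hat u_i)$ holds without any information on the speed, and the tension of a curve controls the derivative of its speed. Let $r$ be the distance to the ends of $[s_i^{m-1},s_i^m]$. We show that
\begin{equation}\label{eq:idea}
\int_{\{r\geq\La\}}\big(r\abs{\tau(\hat u_i)}+r^3\abs{\tau(\hat u_i)}^2\big)\,ds\quad\text{is negligible.}
\end{equation}
The weights are those which make the integrand, together with $ds$, invariant under rescaling of $s$. We then cut the same length off both ends of the interval, choosing it so that the two pieces have short images while the speed on the remainder is almost constant. As the weights are polynomial, \eqref{eq:idea} follows by integration by parts. The proof is self-contained and needs no $\varepsilon$-regularity theorem, no $H^2$ estimates, no exponential decay and no transition zones. The hyperbolic metric enters only through the inequality \eqref{est:collar}.

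Several ingredients are borrowed. The first formula in Lemma \ref{lemma:ode} is the usual identity for the Hopf differential, see \cite{Parker,Zhu,R}. The second is a version of the well known differential inequality for the angular energy, see \cite{Parker,LW,Topping}. Testing the equation with a map minus its circle averages, as in Lemma \ref{lemma:test}, goes back to \cite{SU,DT}. The argument at a maximum in Lemma \ref{lemma:neck} is a one-dimensional relative of the proof of $\varepsilon$-regularity in \cite{Schoen}. Lemma \ref{lemma:curve} is a rougher form of a computation in \cite[Section 3]{R}, and we deduce (c) from (a) and (b) as is done there.

Geodesic necks have recently been obtained under other hypotheses as well. Li--Liu--Zhu \cite{LLZ} treat flat tori and cylinders under a condition involving $\norm{\tau(u_i)\cdot\partial_su_i}_{L^1}$, while Li--Qi \cite{LQ} assume that the tension satisfies a decay estimate of three-circle type. Zhang \cite{Zhang} studies necks along a modified harmonic map flow, and also uses the scaling of the tension of curves to select a weight.

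Section \ref{sect:est} contains the estimates on flat cylinders that lead to \eqref{eq:idea}. Theorem \ref{thm:main} is proved in Section \ref{sect:proof} and Theorem \ref{thm:torus} in Section \ref{sect:tori}.

\section{Estimates for maps from flat cylinders}\label{sect:est}

In this section $\na$, $\Delta$ and $\tau$ refer to the flat metric $ds^2+d\theta^2$, and $C$ depends only on $N$. To a map $u:[-L,L]\times S^1\to N$ we associate the following functions of $s$:
$$e=\int_{S^1}\abs{\na u}^2,\qquad
\vt=\int_{S^1}\abs{u_\theta}^2,\qquad
f=\norm{\tau(u)}_{L^2(S^1)},\qquad
\omega=\osc_{S^1}u,\qquad
\bar u=\fint_{S^1}u.$$
They satisfy
\begin{equation}\label{est:trivial}
\abs{u-\bar u}\leq\omega\leq C\vt^{1/2}
\qquad\text{and}\qquad
\int_{S^1}\abs{\Delta u}\leq C(f+e).
\end{equation}
We compute with smooth maps. The proofs also apply to $H^2$ maps, for which the integrations by parts are justified by density, $\vt\in W^{2,1}\subset C^1$, and the differential inequalities hold almost everywhere.

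The first two lemmas require no smallness assumption.

\begin{lemma}\label{lemma:ode}
There is a constant $K=K(N)>0$ such that
\begin{align}
\abs{(e-2\vt)'}&\leq2fe^{1/2},\label{est:hopf}\\
\vt''&\geq(1-Ke^2)\vt-2f^2.\label{est:ode}
\end{align}
\end{lemma}

\begin{proof}
Integrating by parts in $\theta$ and using that $u_s$ is tangent to $N$, we get
$$(e-2\vt)'=2\int_{S^1}(u_s\cdot u_{ss}-u_\theta\cdot u_{s\theta})=2\int_{S^1}u_s\cdot\Delta u=2\int_{S^1}u_s\cdot\tau(u),$$
which gives \eqref{est:hopf}. Similarly, with $q=\norm{u_{\theta\theta}}_{L^2(S^1)}$,
$$\tfrac12\vt''=\int_{S^1}\big(\abs{u_{s\theta}}^2-u_{\theta\theta}\cdot u_{ss}\big)\geq q^2-\int_{S^1}u_{\theta\theta}\cdot\Delta u.$$
The normal parts of $u_{\theta\theta}$ and $\Delta u$ are $-A(u)(u_\theta,u_\theta)$ and $-A(u)(\na u,\na u)$, so
$$u_{\theta\theta}\cdot\Delta u\leq\abs{u_{\theta\theta}}\abs{\tau(u)}+C\abs{u_\theta}^2\abs{\na u}^2.$$
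Each component of $u_\theta$ has mean zero on $S^1$, and in particular vanishes somewhere. Hence $\vt\leq q^2$ and $\sup_{S^1}\abs{u_\theta}^2\leq2\vt^{1/2}q$. It follows that
\[
\vt''\geq2q^2-2q(f+C\vt^{1/2}e)\geq q^2-(f+C\vt^{1/2}e)^2\geq\vt-2f^2-2C^2e^2\vt.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:test}
Let $J$ be an interval whose closed $1$-neighbourhood $J^+$ lies in $[-L,L]$. If $w=u-\bar u$, or if $w=u-y$ for a point $y\in N$, then
$$\int_{J\times S^1}\abs{\na w}^2\leq C\Big(1+\int_{J^+}(f+e)\Big)\sup_{J^+\times S^1}\abs w.$$
\end{lemma}

\begin{proof}
In both cases $\int_{S^1}w\cdot\Delta w=\int_{S^1}w\cdot\Delta u$ and $\abs w\leq C$. Take a cut-off function $0\leq\chi(s)\leq1$ supported in $J^+$ with $\chi=1$ on $J$ and $\int\abs{\chi''}\leq C$. The claim follows from \eqref{est:trivial} and the identity
\[
\iint\chi\abs{\na w}^2=\iint\big(\tfrac12\chi''\abs w^2-\chi\,w\cdot\Delta u\big).\qedhere
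\]
\end{proof}

Next we consider the curve $\hat u=\pi_N(\bar u)$, whose tension $\tau(\hat u)$ is the tangential part of $\hat u''$. Fix $\delta_N>0$ such that $\pi_N$ is smooth, with bounded derivatives, on the $\delta_N$-neighbourhood of $N$. For $y\in N$ the map $P_y=d\pi_N(y)$ is the orthogonal projection onto $T_yN$, and $d^2\pi_N(y)(\xi,\xi)=-A(y)(\xi,\xi)$ is normal for every $\xi\in T_yN$.

\begin{lemma}\label{lemma:curve}
Wherever $\omega<\delta_N$, the curve $\hat u$ is defined and satisfies
$$\abs{u-\hat u}\leq2\omega,\qquad\abs{\hat u'}\leq Ce^{1/2},\qquad\abs{\tau(\hat u)}\leq C(f+\vt^{1/2}e).$$
\end{lemma}

\begin{proof}
The first two bounds hold because $\abs{\hat u-\bar u}\leq\abs{u-\bar u}\leq\omega$ and $\abs{\bar u'}\leq e^{1/2}$. For the third we write
$$\hat u''=d\pi_N(\bar u)\bar u''+d^2\pi_N(\bar u)(\bar u',\bar u').$$
Since $\bar u''=\fint\Delta u$ and $\tau(u)=d\pi_N(u)\Delta u$, the first term equals
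$$\fint_{S^1}\tau(u)+\fint_{S^1}\big(d\pi_N(\bar u)-d\pi_N(u)\big)\Delta u,$$
which has norm at most $C(f+\omega e)$ by \eqref{est:trivial}. The tangent vector $\xi=P_{\hat u}\bar u'$ satisfies
$$\abs{\bar u'-\xi}=\Big\lvert\fint_{S^1}(P_u-P_{\hat u})u_s\Big\rvert\leq C\omega e^{1/2}.$$
The second term therefore differs by at most $C\omega e$ from $d^2\pi_N(\hat u)(\xi,\xi)$, which is normal at $\hat u$. Thus $\abs{\tau(\hat u)}\leq C(f+\omega e)$, and we conclude with \eqref{est:trivial}.
\end{proof}

Now let $u_i:[-L_i,L_i]\times S^1\to N$ be a sequence of maps. We omit the index $i$ from $e,\vt,f,\omega$, as well as from
$$r(s)=L_i-\abs s\qquad\text{and}\qquad I_\La=\{r\geq\La\}=[-L_i+\La,L_i-\La],\quad\La\geq1.$$
We call $(u_i)$ a \emph{neck sequence} if $L_i\to\infty$, the energies $E(u_i)$ are bounded, and
\begin{equation}\label{ass:neck}
\sup_{I_\La}\omega\quad\text{and}\quad\int_{I_\La}(rf+r^3f^2)\quad\text{are negligible.}
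\end{equation}

\begin{lemma}\label{lemma:neck}
For every neck sequence, $\sup_{I_\La}e$ and $\int_{I_\La}r^3\vt$ are negligible.
\end{lemma}

\begin{proof}
Lemma \ref{lemma:test} with $w=u_i-\bar u_i$ shows that $\int_{I_\La}\vt$ is negligible. From $\abs{e-2\vt}\leq e$ and \eqref{est:hopf} we get
$$\sup_{I_\La}\abs{e-2\vt}\leq\frac{E(u_i)}{L_i-\La}+2\Big(2E(u_i)\int_{I_\La}f^2\Big)^{1/2}.$$
Therefore
$$\delta:=\int_{I_\La}(\vt+f^2)+\sup_{I_\La}\abs{e-2\vt}\quad\text{is negligible.}$$

To bound $e$, choose points $\alpha<\beta$, one in each of the two unit intervals that form $I_\La\setminus I_{\La+1}$, at which $\vt\leq\delta$. Let $M=\max_{[\alpha,\beta]}\vt$ and suppose that $M>\delta$. Then $e\leq2M+\delta\leq3M$ on $[\alpha,\beta]$, and $M$ is attained at an interior point $s_0$. For $s\in[\alpha,s_0]$, \eqref{est:ode} gives
$$\vt'(s)=-\int_s^{s_0}\vt''\leq\int_s^{s_0}(Ke^2\vt+2f^2)\leq(9KM^2+2)\delta,$$
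and hence
$$M^2=\vt(\alpha)^2+2\int_\alpha^{s_0}\vt\vt'\leq\delta^2+2(9KM^2+2)\delta^2.$$
Once $36K\delta^2\leq1$ this yields $M\leq4\delta$, which of course also holds if $M\leq\delta$. So $e\leq9\delta$ on $I_{\La+1}$, and the first claim follows.

For large $\La$ and $i$ we now have $Ke^2\leq\frac12$ on $I_\La$, so that $\vt\leq2\vt''+4f^2$ there by \eqref{est:ode}. We multiply this by $t^3$, where $t=r-\La$. Integrating by parts twice on each half of $I_\La$ gives
$$\int_{I_\La}t^3\vt''=6\int_{I_\La}t\vt-6t(0)^2\vt(0)\leq6\int_{I_\La}t\vt.$$
As $12t\leq\frac12t^3+23$ for $t\geq0$, we obtain
$$\int_{I_\La}t^3\vt\leq\frac12\int_{I_\La}t^3\vt+23\int_{I_\La}\vt+4\int_{I_\La}r^3f^2.$$
Thus $\int_{I_\La}t^3\vt$ is negligible. Since $r\leq2t$ on $I_{2\La}$, this proves the second claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

We first prove (a) and (b) for arbitrary neck sequences.

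\begin{prop}\label{prop}
For every neck sequence there are $D_i\leq L_i$ with $D_i\to\infty$ such that:
\begin{itemize}
\item[(a)] the energy and the oscillation of $u_i$ are negligible on each of the cylinders $[-L_i+\La,-L_i+D_i]\times S^1$ and $[L_i-D_i,L_i-\La]\times S^1$;
\item[(b)] the arclength parametrisation $v_i$ of $\hat u_i|_{I_{D_i}}$ satisfies $\norm{\tau(v_i)}_{L^p}\to0$ for all $p\in[1,2]$.
\end{itemize}
\end{prop}

\begin{proof}
Throughout, $i$ is sufficiently large. By \eqref{ass:neck} and Lemma \ref{lemma:neck} we can fix $\La_0\geq1$ such that $\omega<\delta_N$ and $e\leq1$ on $I_{\La_0}$. For $\La\in[\La_0,L_i]$ set
$$h=\abs{\tau(\hat u_i)},\qquad\mu_i(\La)=\int_{I_\La}(rh+r^3h^2),\qquad\sigma_i=\abs{\hat u_i'(0)}.$$
Lemma \ref{lemma:curve} and the Cauchy--Schwarz inequality, together with $e\leq1\leq r$, give
$$\mu_i(\La)\leq C\int_{I_\La}(rf+r^3f^2+r^3\vt)+C\Big(E(u_i)\int_{I_\La}r^3\vt\Big)^{1/2}
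\quad\text{and}\quad\sigma_i\leq Ce(0)^{1/2}.$$
So by Lemma \ref{lemma:neck}, $\mu_i(\La)$ is negligible and $\sigma_i\to0$.

Since $\hat u_i'\cdot\hat u_i''=\hat u_i'\cdot\tau(\hat u_i)$, the derivative of the absolutely continuous function $\abs{\hat u_i'}$ has modulus at most $h$ almost everywhere. Hence $\big\lvert\abs{\hat u_i'(s)}-\sigma_i\big\rvert\leq\abs{\int_0^sh}$. Taking the supremum, respectively integrating and using Fubini's theorem, we find
\begin{equation}\label{est:speed}
\sup_{I_\La}\big\lvert\abs{\hat u_i'}-\sigma_i\big\rvert\leq\frac{\mu_i(\La)}{\La}
\qquad\text{and}\qquad
\int_{I_\La}\big\lvert\abs{\hat u_i'}-\sigma_i\big\rvert\leq\int_{I_\La}rh\leq\mu_i(\La).
\end{equation}

\emph{Choice of $D_i$.} Let $\lambda_i=\min(L_i,\sigma_i^{-1/2})$, read as $L_i$ if $\sigma_i=0$, and define
$$D_i=\min\{D\in[\lambda_i,L_i]:\ \mu_i(D)\leq(\sigma_iD)^4\},\qquad\eta_i=\sigma_iD_i.$$
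The minimum exists because $\mu_i$ is continuous and $\mu_i(L_i)=0$. We have $D_i\geq\lambda_i\to\infty$. As $\mu_i$ is negligible and non-increasing, this implies $\mu_i(D_i)\to0$. If $D_i=\lambda_i$ then $\eta_i\leq\sigma_i^{1/2}$, and otherwise $\eta_i^4=\mu_i(D_i)$ by minimality. Thus
\begin{equation}\label{est:eta}
\mu_i(D_i)\leq\eta_i^4\qquad\text{and}\qquad\eta_i\to0.
\end{equation}

\emph{Proof of (a).} Let $\La\geq\La_0+1$ and let $J$ be one of the two intervals in (a). Its $1$-neighbourhood $J^+$ lies in $I_{\La-1}$ and has length at most $D_i$. By \eqref{est:speed}, the curve $\hat u_i|_{J^+}$ has length at most $\sigma_iD_i+\mu_i(\La-1)$. Therefore
$$\osc_{J^+\times S^1}u_i\leq\eta_i+\mu_i(\La-1)+4\sup_{I_{\La-1}}\omega,$$
which is negligible. Lemma \ref{lemma:test}, applied with a point $y\in u_i(J\times S^1)$, now shows that the energy on $J\times S^1$ is negligible too.

\emph{Proof of (b).} If $D_i=L_i$, then $I_{D_i}$ is a point and there is nothing to estimate. Otherwise $\lambda_i<L_i$, so $\sigma_i>0$. By \eqref{est:speed} and \eqref{est:eta},
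\begin{equation}\label{est:const-speed}
\big\lvert\abs{\hat u_i'}-\sigma_i\big\rvert\leq\eta_i^4/D_i=\eta_i^3\sigma_i\quad\text{on }I_{D_i}.
\end{equation}
In particular $\abs{\hat u_i'}\geq\sigma_i/2\geq\eta_i/(2r)>0$ on $I_{D_i}$. At corresponding points, $\tau(v_i)$ is the component of $\abs{\hat u_i'}^{-2}\tau(\hat u_i)$ orthogonal to $\hat u_i'$. For $p\in[1,2]$ we have $r^{2p-1}h^p\leq rh+r^3h^2$, and so
\[
\norm{\tau(v_i)}_{L^p}^p\leq\int_{I_{D_i}}\abs{\hat u_i'}^{1-2p}h^p
\leq\Big(\frac2{\eta_i}\Big)^{2p-1}\int_{I_{D_i}}r^{2p-1}h^p
\leq\frac{8\mu_i(D_i)}{\eta_i^3}\leq8\eta_i\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $m$, let $2L_i=s_i^m-s_i^{m-1}$, and let $r$ be the distance to the ends of $[s_i^{m-1},s_i^m]$. By \eqref{def:collar} and the inequality $\cos x\geq1-\frac2\pi\abs x$ for $\abs x\leq\frac\pi2$,
$$L_i\leq X(\ell_i)\leq\frac{\pi^2}{\ell_i}
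\qquad\text{and}\qquad
r(s)\leq\frac{\pi^2}{\ell_i}-\abs s\leq\frac\pi2\rho_{\ell_i}(s)^{-1}.$$
As $\tau_{g_\ell}=\rho_\ell^{-2}\tau$ and $dv_{g_\ell}=\rho_\ell^2\,ds\,d\theta$, integration over $[s_i^{m-1},s_i^m]$ gives
\begin{equation}\label{est:collar}
L_i\int r^2f^2\leq\frac{\pi^4}{4\ell_i}\int\rho_{\ell_i}^{-2}f^2
\leq\frac{\pi^4}{4\ell_i}\norm{\tau_{g_{\ell_i}}(u_i)}_{L^2(\Col(\ell_i),g_{\ell_i})}^2\to0.
\end{equation}
On any interval of length $2L_i$ we also have
\begin{equation}\label{est:CS}
\int(rf+r^3f^2)\leq\Big(2L_i\int r^2f^2\Big)^{1/2}+L_i\int r^2f^2.
\end{equation}
In view of \eqref{ass:circles}, the restrictions of $u_i$ to $[s_i^{m-1},s_i^m]\times S^1$ thus form a neck sequence after translation. Proposition \ref{prop} gives (a) and (b) with
$$b_i^{m-1}=s_i^{m-1}+D_i\qquad\text{and}\qquad a_i^m=s_i^m-D_i.$$

For (c) we pass to a subsequence along which $c_i\to c\in[0,\infty]$ and the endpoints $v_i(\pm c_i)$ converge. We may also assume that the inner limits in \eqref{def:p} exist for all large $\La$, even at the ends of the collar. Indeed, where $e\leq1$ the maps $s\mapsto u_i(s,\cdot)$ are bounded in $H^1(S^1)$ and $1$-Lipschitz into $L^2(S^1)$, so the $u_i$ are equicontinuous there. By (a) and Lemma \ref{lemma:curve},
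$$\sup_{S^1}\abs{v_i(-c_i)-u_i(s_i^{m-1}+\La,\cdot)}
\qquad\text{and}\qquad
\sup_{S^1}\abs{v_i(c_i)-u_i(s_i^m-\La,\cdot)}$$
are negligible. Hence $v_i(-c_i)\to p^{m-1,+}$ and $v_i(c_i)\to p^{m,-}$, which settles the case $c=0$.

If $c>0$, let $\gamma_i$ be one of the sequences of curves in (2) or (3), restricted to a fixed compact interval. These curves have constant speed tending to $1$, and by (b)
$$\gamma_i''+A(\gamma_i)(\gamma_i',\gamma_i')=\tau(\gamma_i)\to0\quad\text{in }L^2.$$
They are therefore bounded in $W^{2,2}$, and a subsequence converges in $C^1$ to a unit speed curve $\gamma$. The same equation then shows that $\gamma_i''\to-A(\gamma)(\gamma',\gamma')$ in $L^2$. So the convergence is strong in $W^{2,2}$ and $\gamma$ is a geodesic. This proves (2), and a diagonal argument gives (3).
\end{proof}

\begin{rmk}
By \eqref{est:const-speed} we have $c_i=(1+o(1))(\sigma_iL_i-\eta_i)$. Hence $c=\lim\sigma_iL_i$, and the speed of $\hat u_i$ at the midpoint decides which case occurs. For related length formulas see \cite{CLW,LLZ,Zhang}.
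\end{rmk}

\section{The case of degenerating tori}\label{sect:tori}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Write $(T^2,g_i)$ as the quotient of $\R\times S^1$ by a translation $(s,\theta)\mapsto(s+B_i,\theta+\theta_i)$, in such a way that the circles $\{s\}\times S^1$ are shortest closed geodesics. Then $g_i=(2\pi B_i)^{-1}(ds^2+d\theta^2)$ and $\inj(T^2,g_i)^2=\pi/(2B_i)$. So $B_i\to\infty$, and the hypothesis on the tension reads
$$\int_0^{B_i}f^2=\frac{1}{2\pi B_i}\norm{\tau_{g_i}(u_i)}_{L^2(T^2,g_i)}^2=o(B_i^{-3}).$$
On every interval of length $2L_i\leq2B_i$ we therefore have
\begin{equation}\label{est:torus}
L_i\int r^2f^2\leq2B_i^3\int_0^{B_i}f^2\to0.
\end{equation}

In \cite{HRT}, Theorem \ref{thm:HRT} is proved for maps of bounded energy from flat cylinders of diverging length whose flat tension tends to zero in $L^2$. Along a subsequence it thus provides points $0=s_i^0\ll\dots\ll s_i^{\bar m}=B_i$ satisfying \eqref{ass:circles}. The proof of Theorem \ref{thm:main} now applies with \eqref{est:torus} in place of \eqref{est:collar}.

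If the bubble branch at the cut $s=0$ is trivial, then the maps converge locally uniformly to a constant there, so \eqref{ass:circles} also holds across the cut. In this case the argument applies to the union of the two adjacent cylinders in $\R\times S^1$, so the cut creates no corner in the limiting geodesic.
\end{proof}

\end{document}
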